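\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A short proof of the Erd\H{o}s--R\'ev\'esz law for order statistics of a stationary Gaussian process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take $n$ independent copies of a stationary Gaussian process with polynomially decaying correlations, and write $X_{r:n}(t)$ for the $r$th smallest of their values at time $t$. D\k{e}bicki and Kosi\'nski proved an Erd\H{o}s--R\'ev\'esz type law of the iterated logarithm for the last time before $t$ at which $X_{r:n}$ reaches a critical boundary. We give a short proof under the same assumptions. Time is cut into blocks of polynomially growing length, and the maximum over each block is compared with a slightly randomized level. Up to finitely many terms, the resulting indicators can be coupled with independent ones. The law then reduces to the fact that $\limsup_m E_m/\log m=1$ for independent standard exponential variables $E_m$. The same coupling gives the accompanying integral test.
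\end{abstract}

\maketitle

\section{Introduction and Main Results}

Throughout, $X_1,\dots,X_n$ are independent copies of a centered stationary Gaussian process $\{X(t):t\ge0\}$ of unit variance whose paths are almost surely (a.s.) continuous. We assume that there are $C,\lambda>0$ and $\alpha\in(0,2]$ for which $\varrho(t)=\EE X(0)X(t)$ satisfies
\begin{align}
\varrho(t)&=1-C|t|^\alpha+o(|t|^\alpha)\quad\text{as }t\to0,\label{eq:local}\\
\varrho^*(s)&:=\sup_{t\ge s}|\varrho(t)|<1\quad\text{for all }s>0,\label{eq:sep}\\
\varrho(t)&=O(t^{-\lambda})\quad\text{as }t\to\infty.\label{eq:decay}
\end{align}
These are the hypotheses of \cite{DK}. (The value $\alpha=0$, formally admitted there, cannot occur because $\varrho$ is continuous.) Fix $1\le r\le n$, put $\hat r=n-r+1$, and let $X_{r:n}(t)$ be the $r$th smallest of $X_1(t),\dots,X_n(t)$. Thus $X_{r:n}(t)>u$ means that at least $\hat r$ of these values exceed $u$. We write $\log_2t=\log\log t$ and
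\[
M(I)=\max_{t\in I}X_{r:n}(t),\qquad q(u)=\PP\big(M([0,1])>u\big).
\]

Erd\H{o}s and R\'ev\'esz \cite{ER} studied how long Brownian motion can stay below the boundary in its law of the iterated logarithm. For a stationary Gaussian process, the boundaries crossed at arbitrarily large times were characterized by Qualls and Watanabe \cite{QW}, and the longest waiting times for a crossing of $(2\log t)^{1/2}$ were found by Shao \cite{Shao}. D\k{e}bicki and Kosi\'nski \cite{DK} extended both results to $X_{r:n}$. The purpose of this note is to prove their two theorems by a simpler method. The first is an integral test, in which ``i.o.'' means ``for an unbounded set of $t$''.

\begin{theorem}[{\cite[Theorem 1]{DK}}]\label{thm:test}
Let $f$ be positive and non-decreasing on $[T,\infty)$, and set $\mathscr I_f=\int_T^\infty q(f(t))\,dt$. Then
\[
\PP\big(X_{r:n}(t)>f(t)\ \text{i.o.}\big)=
\begin{cases}0&\text{if }\mathscr I_f<\infty,\\ 1&\text{if }\mathscr I_f=\infty.\end{cases}
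\]
\end{theorem}

As in \cite{DK}, the tail of the maximum over a \emph{fixed} interval is taken from D\k{e}bicki, Hashorva, Ji and Tabi\'s \cite[Theorem 2.2]{DHJT}. After a linear change of time, their result says that under \eqref{eq:local} and \eqref{eq:sep} there is $c\in(0,\infty)$ such that, for each fixed $\theta>0$,
\begin{equation}\label{eq:tail}
\PP\big(M([0,\theta])>u\big)\sim c\,\theta\,u^{2/\alpha-\hat r}e^{-\hat ru^2/2}\quad\text{as }u\to\infty.
\end{equation}
In particular,
\begin{equation}\label{eq:shift}
q(u+\delta)\sim e^{-\hat ru\delta}q(u)\quad\text{as }u\to\infty,\ \delta\to0.
\end{equation}
For $p>0$ and large $t$ define
\[
f_p(t)=\left(\frac2{\hat r}\left(\log t+\Big(\frac{2-\hat r\alpha}{2\alpha}+1-p\Big)\log_2t\right)\right)^{1/2}.
\]
The values of $f_p$ on a bounded interval play no role, and we choose them so that $f_p$ is positive, continuous and non-decreasing on $[0,\infty)$. Substitution in \eqref{eq:tail} gives, with a constant $\mathscr C>0$,
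\begin{equation}\label{eq:z}
z_p(t):=q(f_p(t))\sim\mathscr C\,t^{-1}\log^{p-1}t .
\end{equation}
With the convention $\sup\emptyset=0$, put
\[
\xi_p(t)=\sup\{s\in[0,t]:X_{r:n}(s)\ge f_p(s)\},\qquad h_p(t)=\frac{p\log_2t}{z_p(t)}.
\]
The main theorem is the following.

\begin{theorem}[{\cite[Theorem 2]{DK}}]\label{thm:main}
For each $p>0$, with probability one,
\[
\liminf_{t\to\infty}\frac{\xi_p(t)-t}{h_p(t)}=-1\quad\text{if }p>1,
\qquad
\liminf_{t\to\infty}\frac{\log(\xi_p(t)/t)}{h_p(t)/t}=-1\quad\text{if }p\le1.
\]
\end{theorem}

Both cases come from a single statement. In terms of the clock $\Lambda(t)=(\mathscr C/p)\log^pt$, we show that
\begin{equation}\label{eq:clock}
\limsup_{t\to\infty}\frac{\Lambda(t)-\Lambda(\xi_p(t))}{\log\Lambda(t)}=1\quad\text{a.s.}
\end{equation}
On this clock, the longest gaps between crossings grow like those of a Poisson process of unit rate. A connection with Gumbel limit theorems was already anticipated in \cite{DK}.

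The proof in \cite{DK} works on fine grids inside unit intervals. It needs a bound on the discretization error, a discrete version of \eqref{eq:tail}, a Berman inequality for order statistics, and three estimates of the resulting sums over pairs of grid points. Borel--Cantelli arguments along subsequences then treat the two bounds and the two ranges of $p$. The later work of Kosi\'nski and Liu \cite{KL} on reflected processes also rests on grids and Berman's inequality. None of these steps is needed here. We use blocks so far apart that a crude covariance bound, valid at all levels, already has summable errors. Besides \eqref{eq:tail}, we quote only two textbook facts about Gaussian variables, the Borell--TIS inequality and the interpolation formula for covariances.

Several ideas are borrowed. Lemma~\ref{lem:block} is the usual Bonferroni estimate for separated intervals; cf.\ \cite{Pit}. Lemma~\ref{lem:cov} is a variant of the covariance bound behind Muirhead's sprinkled decoupling inequality \cite[Section 2.1]{Mui}, and our randomized levels are a form of his sprinkling. Coupling dependent indicators with independent ones through their conditional probabilities is a device used by Serfling \cite{Ser}. Decoupling and absence of clustering also underlie the distributional Poisson limit of Feng and Muirhead \cite{FM} for gaps between zeros. What we add is the almost sure coupling of block exceedances in Lemma~\ref{lem:couple} and the reduction of both theorems to it.

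Section~\ref{sec:lemmas} contains four lemmas, from which the theorems are deduced in Section~\ref{sec:proofs}.

\section{Auxiliary Lemmas}\label{sec:lemmas}

One system of blocks serves for the whole paper. For $j\ge1$ let
\[
b=3+5/\lambda,\qquad t_j=j^b,\qquad I_j=[t_j+j^{b-3},\,t_{j+1}],\qquad M_j=M(I_j).
\]
Then $|I_j|\sim bj^{b-1}$. The distance from $I_j$ to the earlier blocks is $j^{b-3}$, and \eqref{eq:decay} gives
\begin{equation}\label{eq:far}
\varrho^*(j^{b-3})=O(j^{-5}).
\end{equation}

We first show that the union bound is sharp within a block. Recall the Borell--TIS inequality \cite[Theorem 2.1.1]{AT}: if $W$ is a continuous centered Gaussian field on a compact set, with variance at most $\sigma^2$, then $\EE\max W<\infty$ and $\PP(\max W>\EE\max W+x)\le e^{-x^2/(2\sigma^2)}$ for $x>0$.

\begin{lem}\label{lem:block}
If the levels $u_j$ satisfy $q(u_j)\le j^{-b+o(1)}$, then $\PP(M_j>u_j)\sim bj^{b-1}q(u_j)$ as $j\to\infty$.
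\end{lem}

\begin{proof}
Write $u=u_j$, $q=q(u_j)$, $N=\lfloor|I_j|\rfloor$ and $\beta=1-1/(2b)$. Then $u\to\infty$, and $N\le q^{-\beta}$ for large $j$. Fix $\theta\in(0,1)$ and let $A_i=\{M([i,i+\theta])>u\}$. By stationarity and Bonferroni's inequalities,
\[
N\Big(\PP(A_0)-\sum_{i=1}^N\PP(A_0\cap A_i)\Big)\le\PP(M_j>u)\le(N+1)q.
\]
Here $\PP(A_0)\sim\theta q$ by \eqref{eq:tail}, and $\theta$ may be taken arbitrarily close to $1$. It therefore suffices to show that the sum is $o(q)$.

On $A_0\cap A_i$ there are sets $B,B'\subset\{1,\dots,n\}$ of size $\hat r$ for which the field
\[
W(s,t)=\sum_{l\in B}X_l(s)+\sum_{l\in B'}X_l(t),\qquad (s,t)\in[0,\theta]\times[i,i+\theta],
\]
exceeds $2\hat ru$ somewhere. For fixed $B,B'$, its variance is $2\hat r+2|B\cap B'|\varrho(t-s)\le2\hat r(1+\varrho^*(i-\theta))$. Also $\EE\max W\le2\hat r\mu$, where $\mu=\EE\max_{[0,1]}X$. Since $\log q\sim-\hat ru^2/2$, the Borell--TIS inequality yields, uniformly in $i\ge1$,
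\[
\PP(A_0\cap A_i)\le\binom n{\hat r}^2\exp\left(-\frac{\hat r(u-\mu)^2}{1+\varrho^*(i-\theta)}\right)=q^{\frac2{1+\varrho^*(i-\theta)}+o(1)}.
\]
Fix an integer $D$ with $2/(1+\varrho^*(D))>1+\beta$. Splitting the sum at $D$, we get
\[
\sum_{i=1}^N\PP(A_0\cap A_i)\le D\,q^{\frac2{1+\varrho^*(1-\theta)}+o(1)}+q^{\frac2{1+\varrho^*(D)}-\beta+o(1)}=o(q),
\]
by \eqref{eq:sep} and the choice of $D$.
\end{proof}

The next lemma controls the dependence between blocks. All Lipschitz constants refer to the maximum norm.

\begin{lem}\label{lem:cov}
Let $j\ge2$, and let $F:\RR^{j-1}\to\RR$ and $G:\RR\to\RR$ be bounded and Lipschitz, with constants $K_1$ and $K_2$. Then
\[
\big|\Cov\big(F(M_1,\dots,M_{j-1}),G(M_j)\big)\big|\le K_1K_2\,\varrho^*(j^{b-3}).
\]
\end{lem}

\begin{proof}
Let $Y$ be a centered Gaussian vector and $Y'$ an independent copy. For bounded smooth functions $g,h$ with bounded derivatives, the interpolation formula (see \cite[Section 2.1]{AT} or \cite[Section 2.1]{Mui}) reads
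\[
\Cov(g(Y),h(Y))=\int_0^1\sum_{i,k}\Cov(Y_i,Y_k)\,\EE\Big[\partial_ig(Y)\,\partial_kh\big(\tau Y+\sqrt{1-\tau^2}\,Y'\big)\Big]\,d\tau.
\]
If $g$ and $h$ have Lipschitz constants $K_1$ and $K_2$, then $\sum_i|\partial_ig|\le K_1$ and $\sum_k|\partial_kh|\le K_2$. Suppose that $g$ depends on one group of coordinates and $h$ on another, and that all covariances between the groups are at most $\kappa$ in modulus. Then
\[
|\Cov(g(Y),h(Y))|\le K_1K_2\kappa .
\]
This bound extends to bounded Lipschitz $g,h$, because their mollifications converge uniformly, depend on the same coordinates, and have no larger Lipschitz constants.

Now take $Y=(X_l(t))$, where $1\le l\le n$ and $t$ runs over finite subsets of $I_1,\dots,I_j$. Order statistics and maxima are $1$-Lipschitz, so the bound applies with $\kappa=\varrho^*(j^{b-3})$ and proves the lemma for the maxima over these subsets. Let the subsets increase to dense sets. Path continuity and bounded convergence finish the proof.
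\end{proof}

We come to the key step. Let $U_1,U_2,\dots$ be uniform on $(0,1)$, independent of each other and of $X_1,\dots,X_n$. Given real numbers $v_j$, define
\begin{equation}\label{eq:chi}
\chi_j=\ind\{M_j>v_j+U_j/j\},\qquad\pi_j=\PP(\chi_j=1).
\end{equation}
A \emph{tail event} is a Borel subset of $\{0,1\}^{\mathbb N}$ that is invariant under changes of finitely many coordinates.

\begin{lem}\label{lem:couple}
For any levels $v_j$, every tail event has the same probability for $(\chi_j)$ as for a sequence of independent Bernoulli variables with means $\pi_j$.
\end{lem}

\begin{proof}
Write $\chi_{<j}=(\chi_1,\dots,\chi_{j-1})$ and $Q_j(w)=\PP(\chi_j=1\mid\chi_{<j}=w)$, with $Q_j(w)=\pi_j$ if $j=1$ or if the condition has probability zero. For $j\ge2$ let $H=\{w:Q_j(w)>\pi_j\}$ and
\[
F(x_1,\dots,x_{j-1})=\PP\Big(\big(\ind\{x_i>v_i+U_i/i\}\big)_{i<j}\in H\Big),\qquad G(x)=\PP(x>v_j+U_j/j).
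\]
Moving $x_i$ by at most $\delta$ changes the $i$th indicator with probability at most $i\delta$. Hence $F$ is Lipschitz with constant $\sum_{i<j}i\le j^2/2$, whatever the set $H$ is, and $G$ is Lipschitz with constant $j$. Since $Q_j(\chi_{<j})-\pi_j$ has mean zero,
\begin{align*}
\EE|Q_j(\chi_{<j})-\pi_j|
&=2\,\EE\big[(Q_j(\chi_{<j})-\pi_j)\ind_H(\chi_{<j})\big]
=2\Cov\big(\ind_H(\chi_{<j}),\chi_j\big)\\
&=2\Cov\big(F(M_1,\dots,M_{j-1}),G(M_j)\big)
\le j^3\varrho^*(j^{b-3})=O(j^{-2}).
\end{align*}
In the second line we integrated out the $U_i$ and then used Lemma~\ref{lem:cov} and \eqref{eq:far}.

Take independent uniform variables $V_j$ on $(0,1)$ and set, recursively,
\[
\chi_j'=\ind\{V_j\le Q_j(\chi'_{<j})\},\qquad\chi_j''=\ind\{V_j\le\pi_j\}.
\]
The sequence $(\chi'_j)$ has the law of $(\chi_j)$, while the $\chi''_j$ are independent with means $\pi_j$. Moreover $\PP(\chi_j'\ne\chi_j'')=\EE|Q_j(\chi_{<j})-\pi_j|$ is summable. By the Borel--Cantelli lemma, the two sequences a.s.\ differ in finitely many places.
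\end{proof}

It remains to measure the gaps in an independent sequence. For a closed set $S\subset[0,\infty)$ put
\[
\Delta(S)=\limsup_{x\to\infty}\frac{x-\sup(S\cap[0,x])}{\log x},
\]
so that $\Delta(S)=\infty$ when $S$ is bounded. We shall use the following comparison:
\begin{equation}\label{eq:compare}
\text{if every sufficiently large point of $S$ is within distance $1$ of $S'$, then }\Delta(S')\le\Delta(S).
\end{equation}
Indeed, if $S$ is unbounded, $x$ is large and $s=\max(S\cap[0,x-1])$, then $S'$ meets $[s-1,x]$.

\begin{lem}\label{lem:gaps}
Let $0\le a_1<a_2<\dots$ tend to infinity, and let $\zeta_j$ be independent Bernoulli variables with means $\pi_j\sim a_{j+1}-a_j\to0$. Then $\Delta(\{a_j:\zeta_j=1\})=1$ a.s.
\end{lem}

\begin{proof}
Let $\Pi=\{\Gamma_1<\Gamma_2<\dots\}$ be a Poisson process of unit rate. Its spacings are independent, and $\PP(\Gamma_{m+1}-\Gamma_m>\gamma\log m)=m^{-\gamma}$ for $\gamma>0$. Since $\Gamma_m\sim m$ a.s., the two Borel--Cantelli lemmas give
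\[
\Delta(\Pi)=\limsup_{m\to\infty}\frac{\Gamma_{m+1}-\Gamma_m}{\log m}=1\quad\text{a.s.}
\]
After dropping finitely many indices, we may assume that $0<\pi_j<1/2$ for all $j$. Put $y_j=-\sum_{i<j}\log(1-\pi_i)$, and realize $\zeta_j$ as the indicator that $\Pi$ meets $[y_j,y_{j+1})$. These intervals partition $[0,\infty)$ and have length less than $1$. So \eqref{eq:compare}, used in both directions, gives $\Delta(\{y_j:\zeta_j=1\})=1$ a.s.

The piecewise linear map $\psi$ with $\psi(y_j)=a_j$ has slope tending to $1$. Thus $\psi(x)\sim x$, and $\psi(x)-\psi(s)\sim x-s$ as $x>s\to\infty$. Applying $\psi$ to a set therefore does not change $\Delta$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem \ref{thm:test}]
Set $f=f(T)$ on $[0,T]$. If $\mathscr I_f<\infty$, then $\sum_i\PP(M([i,i+1])>f(i))=\sum_iq(f(i))<\infty$ by monotonicity, and a.s.\ only finitely many of the intervals $[i,i+1]$ contain a crossing.

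Let $\mathscr I_f=\infty$. The function $q(\max(f,f_1))=\min(q(f),z_1)$ is non-increasing. If it were integrable, it would be $o(1/t)$. As $z_1(t)\sim\mathscr C/t$, it would then coincide with $q(f)$ for large $t$, which is a contradiction. We may thus replace $f$ by $\max(f,f_1)$ and assume that $q(f(t))=O(1/t)$.

Take $v_j=f(t_{j+1})$ in \eqref{eq:chi}. By Lemma~\ref{lem:block} and \eqref{eq:shift},
\[
\pi_j\ge\PP(M_j>v_j+1/j)\sim bj^{b-1}q(v_j)\,e^{-\hat rv_j/j}.
\]
The series $\sum_jj^{b-1}q(v_j)$ diverges, because $\int_{t_{j+1}}^{t_{j+2}}q(f(t))\,dt=O(j^{b-1}q(v_j))$. Its terms with $v_j>j$ have a finite sum by \eqref{eq:tail}, and for the other terms $e^{-\hat rv_j/j}\ge e^{-\hat r}$. Hence $\sum_j\pi_j=\infty$. By Lemma~\ref{lem:couple} and the second Borel--Cantelli lemma, a.s.\ $\chi_j=1$ for infinitely many $j$. Each such block $I_j$ contains a point $t$ with $X_{r:n}(t)>f(t_{j+1})\ge f(t)$.
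\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Fix $p>0$, recall that $\Lambda(t)=(\mathscr C/p)\log^pt$, and put
\[
a_j=\Lambda(t_j),\qquad S=\{\Lambda(s):s\ge1,\ X_{r:n}(s)\ge f_p(s)\}.
\]
Let $\chi_j^\pm$ and $\pi_j^\pm$ be given by \eqref{eq:chi} with the levels
\[
v_j^-=f_p(t_{j+1}),\qquad v_j^+=f_p(t_j)-1/j,
\]
and set $S^\pm=\{a_j:\chi_j^\pm=1\}$.

\medskip
\noindent\textit{Step 1. $\Delta(S^-)=\Delta(S^+)=1$ a.s.}

Both thresholds $v_j^\pm+U_j/j$ lie between $f_p(t_j)-1/j$ and $f_p(t_{j+1})+1/j$. Since $f_p(t_{j+1})=O(\sqrt{\log j})$, relations \eqref{eq:shift} and \eqref{eq:z} show that the value of $q$ at either endpoint is asymptotic to $z_p(t_j)=j^{-b+o(1)}$. Lemma~\ref{lem:block} now gives
\[
\pi_j^\pm\sim bj^{b-1}z_p(t_j)\sim\mathscr Cb^p\,\frac{\log^{p-1}j}{j}\sim a_{j+1}-a_j\to0 .
\]
The condition $\Delta(S^\pm)=1$ is a tail event for $(\chi_j^\pm)$, so the claim follows from Lemmas~\ref{lem:couple} and~\ref{lem:gaps}.

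\medskip
\noindent\textit{Step 2. $\Delta(S)=1$ a.s.}

For large $j$ we have $a_{j+1}-a_j\le1$. If $\chi_j^-=1$, then $X_{r:n}$ exceeds $f_p$ somewhere in $I_j$, so $S$ meets $[a_j,a_{j+1}]$. By \eqref{eq:compare}, $\Delta(S)\le\Delta(S^-)=1$.

For the reverse inequality, the union bound gives
\[
\PP\big(M([t_j,t_j+j^{b-3}])\ge f_p(t_j)\big)\le\lceil j^{b-3}\rceil\,q(v_j^+)=j^{-3+o(1)}.
\]
This is summable, so a.s.\ every sufficiently large $s$ with $X_{r:n}(s)\ge f_p(s)$ belongs to some block $I_j$. For that $j$ we have $M_j\ge f_p(t_j)>v_j^++U_j/j$. Thus $a_j\in S^+$, while $\Lambda(s)\in[a_j,a_{j+1}]$. By \eqref{eq:compare}, $1=\Delta(S^+)\le\Delta(S)$.

\medskip
\noindent\textit{Step 3. Return to the original time scale.}

We work on the event $\Delta(S)=1$. There $S$ is unbounded, and $\sup(S\cap[0,\Lambda(t)])=\Lambda(\xi_p(t))$ for large $t$. This proves \eqref{eq:clock}. In particular $\Lambda(\xi_p(t))\sim\Lambda(t)$, that is, $\log\xi_p(t)\sim\log t$. The mean value theorem for $x\mapsto x^p$ gives
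\[
\Lambda(t)-\Lambda(\xi_p(t))=(1+o(1))\,\mathscr C\log^{p-1}t\cdot\log\frac t{\xi_p(t)}.
\]
Since $\mathscr C\log^{p-1}t\sim tz_p(t)$ and $\log\Lambda(t)\sim p\log_2t$, relation \eqref{eq:clock} becomes
\begin{equation}\label{eq:final}
\limsup_{t\to\infty}\frac{\log(t/\xi_p(t))}{h_p(t)/t}=1.
\end{equation}
This is the second assertion of the theorem, and it holds for every $p>0$. If $p>1$, then $h_p(t)/t\to0$ by \eqref{eq:z}, so \eqref{eq:final} forces $\xi_p(t)/t\to1$. Hence $\log(t/\xi_p(t))=(1+o(1))(t-\xi_p(t))/t$, and \eqref{eq:final} gives the first assertion.
\end{proof}

\end{document}
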